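# Singular vectors and simple modules of degenerate affine Hecke algebras of type $A$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Arakawa and Suzuki on the images of simple modules under their functors from the category $\mathcal O$ to modules over the degenerate affine Hecke algebra $H_\ell$. Simplicity follows from a telescoping identity for singular vectors, and non-vanishing from a comparison of Casimir eigenvalues. Nothing is assumed about the representations of $H_\ell$.

## Introduction

Let $V=\mathbb C^n$ be the vector representation of $\mathfrak{sl}_n$ or $\mathfrak{gl}_n$. Arakawa and Suzuki [AS] extended Schur–Weyl duality by letting $H_\ell$ act on
$$F_\lambda(X)=H_0(\mathfrak n_-,X\otimes V^{\otimes\ell})_\lambda\qquad(X\in\mathcal O).$$
For $\lambda+\rho$ dominant integral, their results are as follows.

1. The functor $F_\lambda$ is exact.
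2. The image of a Verma module is a standard module or zero.
3. If $n=\ell$, the image of a simple module is the unique simple quotient of a standard module or zero, according to an explicit criterion.
4. If $n=\ell$, every simple $H_\ell$-module with central character $\lambda+\rho$ is such an image.

The main one is (3). It is proved in [AS] by matching two Kazhdan–Lusztig multiplicity formulas. Suzuki [S1] removed these formulas, and the restriction $n=\ell$, by transporting contravariant forms through $F_\lambda$. His argument takes three theorems from Zelevinsky [Z] and Rogawski [R]: a standard module has a unique simple quotient, this quotient contains a distinguished Specht module, and the isomorphisms among these quotients are known. In [S2] he uses the functors for an algebraic approach to the classification itself. Orellana and Ram [OR] carry the method of [S1] over to quantum groups. Khoroshkin and Nazarov [KN] obtain the Yangian analogue from Mickelsson algebras and invariant theory.

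We prove (1)–(4), with $n$ and $\ell$ arbitrary in (3), from the textbook facts listed in the Appendix. The idea is that a polynomial in the commuting generators of $H_\ell$ takes a singular vector to a single monomial, modulo $\mathfrak n_-$. That monomial is the cyclic vector of the standard module, so every nonzero vector of $F_\lambda(L(\mu))$ is a generator. The polynomial is found one tensor factor at a time, from the identity (3.4.2). We need no multiplicity formula, contravariant form, classification theorem, or analysis of the weight spaces of standard modules. The uniqueness of the simple quotient comes out of the same argument.

The contribution is the proof of (3) in §§3.4–3.5. The proofs of (1), (2) and the vanishing half of (3) follow [AS], with a shorter computation for (2). Products like the one in Lemma 3.4.1 are familiar from the theory of characteristic identities [G]. The non-vanishing argument adapts the classical comparison of norms used for minimal types and translation functors [PRV, J, BG]. The trace argument for (4) is also classical (cf. [R]).

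## 1. Basic definitions

### 1.1. The Lie algebra

We work with $\mathfrak g=\mathfrak{gl}_n$; Remark 3.3.3 gives the translation to $\mathfrak{sl}_n$. Let $e_{ij}$ be the matrix units, and let $\mathfrak n_+$ and $\mathfrak n_-$ be the strictly upper and lower triangular subalgebras. Let $u_1,\dots,u_n$ be the standard basis of $V$.

Weights are vectors $\lambda=\sum\lambda_i\epsilon_i\in\mathbb C^n$, with the bilinear form $(\epsilon_i,\epsilon_j)=\delta_{ij}$. Put
$$\alpha_i=\epsilon_i-\epsilon_{i+1},\qquad Q^+=\sum_i\mathbb Z_{\ge0}\alpha_i,\qquad P^+=\{\lambda\mid(\lambda,\alpha_i)\in\mathbb Z_{\ge0}\text{ for all }i\}.$$
Let $\rho$ be half the sum of the positive roots. The symmetric group $W_n$ has the dot action $w\circ\lambda=w(\lambda+\rho)-\rho$.

We write $\mathcal O$ for the BGG category, $M(\mu)$ for the Verma module, $L(\mu)$ for its simple quotient, and $v_\mu$ for the highest weight vector of either. The set of weights of a module $Y$ is $P(Y)$. A vector is *singular* if $\mathfrak n_+$ kills it.

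### 1.2. Singular vectors and $\mathfrak n_-$-homology

Put $H_0(\mathfrak n_-,Y)=Y/\mathfrak n_-Y$. The Casimir element
$$C=\sum_{i,j}e_{ij}e_{ji}=\sum_ie_{ii}^2+\sum_{i<j}(e_{ii}-e_{jj})+2\sum_{i<j}e_{ji}e_{ij}$$
acts by $c(\lambda)=(\lambda,\lambda+2\rho)$ both on singular vectors of weight $\lambda$ and on $H_0(\mathfrak n_-,Y)_\lambda$. We have
$$c(\lambda+\beta)-c(\lambda)=2(\lambda+\rho,\beta)+(\beta,\beta).\tag{1.2.1}$$

**Lemma 1.2.1.** *Let $\lambda+\rho\in P^+$. For $Y\in\mathcal O$, each class in $H_0(\mathfrak n_-,Y)_\lambda$ is represented by a unique singular vector of weight $\lambda$. The functor $Y\mapsto H_0(\mathfrak n_-,Y)_\lambda$ is exact.*

*Proof.* The module $Y$ is the direct sum of the generalized eigenspaces of $C$. Only the summand $Y'$ with eigenvalue $c(\lambda)$ contributes singular vectors or homology of weight $\lambda$.

Suppose that $Y'$ has a weight in $\lambda+(Q^+\setminus\{0\})$. Applying $\mathfrak n_+$ repeatedly, we find a nonzero singular vector of $Y'$ with such a weight $\lambda+\beta$. This is impossible, because (1.2.1) is positive.

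Hence $\mathfrak n_+Y'_\lambda=0$ and $(\mathfrak n_-Y')_\lambda=0$. Both spaces in the statement are thus identified with $Y'_\lambda$, which is an exact functor of $Y$. $\square$

### 1.3. The degenerate affine Hecke algebra

The algebra $H_\ell$ is $\mathbb C[W_\ell]\otimes\mathbb C[y_1,\dots,y_\ell]$ as a vector space. The two factors are subalgebras, and the simple transpositions $s_k\in W_\ell$ satisfy
$$y_{k+1}=s_ky_ks_k+s_k,\qquad s_ky_j=y_js_k\quad(j\ne k,k+1).\tag{1.3.1}$$
We put $H_0=\mathbb C$.

## 2. The exact functor $F_\lambda$

### 2.1. The action of $H_\ell$

For any $\mathfrak g$-module $Y$, the operator $\Omega=\sum_{i,j}e_{ij}\otimes e_{ji}$ on $Y\otimes V$ commutes with $\mathfrak g$ and with $\operatorname{End}_{\mathfrak g}(Y)$. For $Y=V$ it is the flip.

Number the factors of $X\otimes V^{\otimes\ell}$ by $0,\dots,\ell$, and let $\Omega_{jk}$ be $\Omega$ acting in factors $j$ and $k$. Let $W_\ell$ permute the copies of $V$, and put
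$$y_k=\sum_{0\le j<k}\Omega_{jk}.$$
Thus $y_k$ is the operator $\Omega$ on $(X\otimes V^{\otimes k-1})\otimes V$, extended by the identity. It therefore commutes with $y_j$ for $j<k$, and with $s_j$ for $j\ne k-1,k$. The first relation in (1.3.1) follows from $s_k=\Omega_{k,k+1}$.

So $H_\ell$ acts on $X\otimes V^{\otimes\ell}$ by $\mathfrak g$-endomorphisms. For $X\in\mathcal O$ it acts on the finite-dimensional space
$$F_\lambda(X)=H_0(\mathfrak n_-,X\otimes V^{\otimes\ell})_\lambda .$$
Lemma 1.2.1 gives the following.

**Proposition 2.1.1.** *If $\lambda+\rho\in P^+$, then $F_\lambda$ is exact.*

### 2.2. A formula for $\Omega$

For $1\le m\le n$, let $\mathfrak n_m$ be the span of the $e_{ij}$ with $j<i\le m$, so that $\mathfrak n_n=\mathfrak n_-$. In a $\mathfrak g$-module $Y$, write $x\equiv_m x'$ if $x-x'\in\mathfrak n_mY$. This relation is preserved by $\mathfrak g$-endomorphisms, and it implies $x\equiv_{m'}x'$ for $m'\ge m$. Since $\mathfrak n_mu_j=0$ for $j\ge m$,
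$$x\equiv_m x'\ \Longrightarrow\ x\otimes u_j\equiv_m x'\otimes u_j\qquad(j\ge m).\tag{2.2.1}$$

**Lemma 2.2.1.** *If $x\otimes u_i\in Y\otimes V$ has weight $\eta$, then*
$$\Omega(x\otimes u_i)\equiv_i(\eta_i-i)\,x\otimes u_i+\sum_{j>i}e_{ij}x\otimes u_j .$$

*Proof.* We have $\Omega(x\otimes u_i)=\sum_je_{ij}x\otimes u_j$. The term $j=i$ is $(\eta_i-1)\,x\otimes u_i$. Each of the $i-1$ terms with $j<i$ equals $e_{ij}(x\otimes u_j)-x\otimes u_i$. $\square$

## 3. Images of Verma modules and of simple modules

### 3.1. Standard modules

To weights $\lambda$ and $\mu$ we attach the numbers
$$a_i=\mu_i-i+1,\qquad b_i=\lambda_i-i,\qquad \ell_i=\lambda_i-\mu_i=b_i-a_i+1 .$$
Note that $b_i-b_{i+1}=(\lambda+\rho,\alpha_i)$.

Suppose that $\lambda-\mu\in P(V^{\otimes\ell})$, that is, the $\ell_i$ are non-negative integers with sum $\ell$. Let $\mathbb C_{[a_i,b_i]}$ be the one-dimensional $H_{\ell_i}$-module on which $W_{\ell_i}$ acts trivially and $y_r$ acts by $a_i+r-1$. Put
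$$\mathcal M(\lambda,\mu)=H_\ell\otimes_{H_{\ell_1}\otimes\cdots\otimes H_{\ell_n}}\bigl(\mathbb C_{[a_1,b_1]}\otimes\cdots\otimes\mathbb C_{[a_n,b_n]}\bigr).$$
This module has dimension $\ell!/(\ell_1!\cdots\ell_n!)$, and it is called *standard* when $\lambda+\rho\in P^+$. We also put
$$u_{\lambda-\mu}=u_1^{\otimes\ell_1}\otimes\cdots\otimes u_n^{\otimes\ell_n}.$$

### 3.2. Images of Verma modules

**Theorem 3.2.1.** *Let $\lambda$ and $\mu$ be any weights. If $\lambda-\mu\in P(V^{\otimes\ell})$, then $F_\lambda(M(\mu))\cong\mathcal M(\lambda,\mu)$, and the class of $v_\mu\otimes u_{\lambda-\mu}$ is a generator. Otherwise $F_\lambda(M(\mu))=0$.*

*Proof.* By (A2), the map $t\mapsto v_\mu\otimes t$ induces a $W_\ell$-isomorphism $(V^{\otimes\ell})_{\lambda-\mu}\cong F_\lambda(M(\mu))$. Suppose that this space is nonzero. It has the same dimension as $\mathcal M(\lambda,\mu)$. The class of $v_\mu\otimes u_{\lambda-\mu}$ generates it over $W_\ell$ and is fixed by $W_{\ell_1}\times\cdots\times W_{\ell_n}$.

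Let the $k$-th factor of $u_{\lambda-\mu}$ be the $r$-th copy of $u_i$, and let $x$ be the tensor product of $v_\mu$ and the first $k-1$ factors. Then $e_{ij}x=0$ for $j>i$, so Lemma 2.2.1 gives
$$\Omega(x\otimes u_i)\equiv_i(\mu_i+r-i)\,x\otimes u_i=(a_i+r-1)\,x\otimes u_i .$$
By (2.2.1) we may append the remaining factors. Thus $y_k$ acts on our generator by $a_i+r-1$. We obtain a surjection $\mathcal M(\lambda,\mu)\to F_\lambda(M(\mu))$, which is bijective by dimension. $\square$

### 3.3. Images of simple modules

**Theorem 3.3.1.** *Let $\lambda+\rho\in P^+$ and $\lambda-\mu\in P(V^{\otimes\ell})$. Then $\mathcal M(\lambda,\mu)$ has a unique simple quotient $\mathcal L(\lambda,\mu)$, and the following hold.*

(i) *We have $F_\lambda(L(\mu))\cong\mathcal L(\lambda,\mu)$ if*
$$(\mu+\rho,\alpha_i)\le0\quad\text{for every }i\text{ with }(\lambda+\rho,\alpha_i)=0.\tag{3.3.1}$$

(ii) *We have $F_\lambda(L(\mu))=0$ if (3.3.1) fails.*

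If $\lambda-\mu\notin P(V^{\otimes\ell})$, then $F_\lambda(L(\mu))=0$ already by Theorem 3.2.1.

**Corollary 3.3.2.** *Let $n=\ell$, $\lambda+\rho\in P^+$ and $\epsilon=\epsilon_1+\cdots+\epsilon_n$. Let $S$ be a finite-dimensional simple $H_\ell$-module on which every symmetric polynomial $f(y_1,\dots,y_\ell)$ acts by $f(b_1,\dots,b_\ell)$. Then $S\cong F_\lambda(L(\mu))$ for some $\mu=w\circ\lambda-\epsilon$, $w\in W_n$, satisfying (3.3.1).*

**Remark 3.3.3.** Regard an $\mathfrak{sl}_n$-module as a $\mathfrak g$-module on which the identity matrix acts by $n(n-1)/2$. Lift $\mathfrak{sl}_n$-weights $\mu$ and $\lambda$ so that $\sum\mu_i=n(n-1)/2$ and $\sum\lambda_i=n(n-1)/2+\ell$. Then the operators $y_k$, the segments $[a_i,b_i]$ and the functor $F_\lambda$ are exactly those of [AS].

For $n=\ell$, the pair $(\lambda,w\circ\lambda)$ of [AS] becomes $(\lambda,w\circ\lambda-\epsilon)$, and their $\lambda+\rho$ is $(b_1,\dots,b_\ell)$. Condition (3.3.1) selects the antidominant point in the orbit of $\mu+\rho$ under the stabilizer $W_{\lambda+\rho}$. So $w$ in the corollary may be taken longest in $W_{\lambda+\rho}w$. The statements above therefore contain Theorems 3.3.1 and 3.4.1 and Corollary 3.5.1 of [AS].

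### 3.4. From a singular vector to a monomial

In this subsection $\lambda$ is arbitrary, and $b_i=\lambda_i-i$ as before. We first treat one tensor factor.

**Lemma 3.4.1.** *Let $z=\sum_{i\le m}z_i\otimes u_i\in Y\otimes V$ be singular of weight $\lambda$. Then $z_m$ is singular, and*
$$\prod_{i<m}(\Omega-b_i)\,z\ \equiv_m\ \prod_{i<m}(b_m-b_i-1)\;z_m\otimes u_m .$$

*Proof.* Put $z_j=0$ for $j>m$. The coefficient of $u_k$ in the equation $e_{ij}z=0$ gives
$$e_{ij}z_k=-\delta_{ik}z_j\qquad(i<j).\tag{3.4.1}$$
In particular $z_m$ is singular.

Put $Z_i=\sum_{j\ge i}z_j\otimes u_j$. By Lemma 2.2.1 and (3.4.1), we have $(\Omega-b_i)(z_i\otimes u_i)\equiv_m-Z_{i+1}$ for $i\le m$. Since $z_i\otimes u_i=Z_i-Z_{i+1}$, this reads
$$(\Omega-b_i)\,Z_i\equiv_m(\Omega-b_i-1)\,Z_{i+1}.\tag{3.4.2}$$
Polynomials in $\Omega$ commute and preserve $\equiv_m$. Using (3.4.2) for $i=1,\dots,m-1$ in turn, we get
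$$\prod_{i<m}(\Omega-b_i)\,Z_1\equiv_m\prod_{i<m}(\Omega-b_i-1)\,Z_m .$$
Here $Z_1=z$ and $Z_m=z_m\otimes u_m$. Finally, (3.4.2) for $i=m$ says that $\Omega Z_m\equiv_m b_mZ_m$. $\square$

Every $z\in X\otimes V^{\otimes\ell}$ is uniquely a sum $\sum_tx_t\otimes t$ over the monomials $t=u_{i_1}\otimes\cdots\otimes u_{i_\ell}$. We call $x_t\in X$ the *coefficient* of $t$.

**Proposition 3.4.2.** *Let $\lambda-\mu\in P(V^{\otimes\ell})$ and $1\le m\le n$. Assume that*
$$\ell_j=0\quad(j>m),\qquad b_i-b_j\notin\mathbb Z_{<0}\quad(i<j\le m).$$
*Let $z\in M(\mu)\otimes V^{\otimes\ell}$ be a singular vector of weight $\lambda$ in which $u_{\lambda-\mu}$ has coefficient $v_\mu$. Then there is $p\in\mathbb C[y_1,\dots,y_\ell]$ such that*
$$p\,z\equiv_m v_\mu\otimes u_{\lambda-\mu}.$$

*Proof.* We use induction on $\ell$. For $\ell=0$ take $p=1$. Let $\ell>0$. If $\ell_m=0$, then replacing $m$ by $m-1$ preserves the hypotheses and strengthens the conclusion. So we may assume $\ell_m>0$.

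Write $z=\sum_iz_i\otimes u_i$, where $z_i\in Y=M(\mu)\otimes V^{\otimes\ell-1}$ has weight $\lambda-\epsilon_i$. Every weight $\eta$ of $Y$ arises from $\mu$ by subtracting positive roots and adding vectors $\epsilon_j$. Hence
$$\sum_{j>m}\eta_j\ \ge\ \sum_{j>m}\mu_j=\sum_{j>m}\lambda_j,$$
and so $z_i=0$ for $i>m$. By Lemma 3.4.1, $z_m$ is singular and
$$q\,z\equiv_m z_m\otimes u_m,\qquad\text{where}\quad q=\prod_{i<m}\frac{y_\ell-b_i}{b_m-b_i-1}.$$
The denominators are nonzero by hypothesis.

Put $\lambda'=\lambda-\epsilon_m$, so that $u_{\lambda-\mu}=u_{\lambda'-\mu}\otimes u_m$. Passing to $\lambda'$ only lowers $b_m$ by one. Thus $z_m$ and $\lambda'$ satisfy the hypotheses, with $\ell-1$ and the same $m$. By induction, $p'z_m\equiv_m v_\mu\otimes u_{\lambda'-\mu}$ for some $p'\in\mathbb C[y_1,\dots,y_{\ell-1}]$. By (2.2.1),
$$p'q\,z\equiv_m(p'z_m)\otimes u_m\equiv_m v_\mu\otimes u_{\lambda-\mu}.\qquad\square$$

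### 3.5. Proof of Theorem 3.3.1

Let $\pi:F_\lambda(M(\mu))\to F_\lambda(L(\mu))$ be the natural surjection.

**Step 1.** *Every element outside $\ker\pi$ generates $F_\lambda(M(\mu))$.*

By Lemma 1.2.1, such an element is represented by a singular vector $z$ of weight $\lambda$. Its image $\bar z=\sum_tx_t\otimes t$ in $L(\mu)\otimes V^{\otimes\ell}$ is nonzero and singular.

Among the monomials with $x_t\ne0$, choose $t$ of minimal weight for the order defined by $Q^+$. For $i<j$, the coefficient of $t$ in $e_{ij}\bar z$ is then $e_{ij}x_t$. So $x_t$ is singular in $L(\mu)$, and is a nonzero multiple of $v_\mu$. It follows that $t$ has weight $\lambda-\mu$, and that its coefficient in $z$ is also a nonzero multiple of $v_\mu$.

After applying an element of $W_\ell$ and rescaling, we may assume that $u_{\lambda-\mu}$ has coefficient $v_\mu$ in $z$. By Proposition 3.4.2 with $m=n$, the submodule generated by the class of $z$ contains the class of $v_\mu\otimes u_{\lambda-\mu}$. This is a generator by Theorem 3.2.1, which proves Step 1.

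Thus $\ker\pi$ contains every proper submodule. If $F_\lambda(L(\mu))$ is nonzero, it is therefore the unique simple quotient of $\mathcal M(\lambda,\mu)$.

**Step 2.** *If (3.3.1) holds, then $F_\lambda(L(\mu))\ne0$.*

Put $\nu=\lambda-\mu$, and let $E$ be the direct summand of $V^{\otimes\ell}$ given by (A4). The functor $G(X)=H_0(\mathfrak n_-,X\otimes E)_\lambda$ is exact, and $G(X)$ is a direct summand of the vector space $F_\lambda(X)$. By (A2), $G(M(\eta))\cong E_{\lambda-\eta}$ for every $\eta$.

Since $E_\nu\ne0$, some composition factor $L(\mu-\beta)$ of $M(\mu)$, with $\beta\in Q^+$, is not killed by $G$. It suffices to show that $\beta=0$.

We have $c(\mu-\beta)=c(\mu)$, so (1.2.1) gives
$$(\beta,\beta)=2(\mu+\rho,\beta).\tag{3.5.1}$$
Also $G(M(\mu-\beta))\ne0$, so $\nu+\beta$ is a weight of $E$. By (A4) and (3.5.1),
$$0\ \ge\ (\nu+\beta,\nu+\beta)-(\nu,\nu)=2(\nu,\beta)+(\beta,\beta)=2(\lambda+\rho,\beta).$$
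As $\lambda+\rho\in P^+$, this forces $\beta$ to be a sum of simple roots orthogonal to $\lambda+\rho$. Now (3.3.1) and (3.5.1) give $(\beta,\beta)\le0$, whence $\beta=0$.

Steps 1 and 2 prove the theorem when (3.3.1) holds.

**Step 3.** *The case where (3.3.1) fails.*

Choose $i$ such that $(\lambda+\rho,\alpha_i)=0$ and the integer $d=(\mu+\rho,\alpha_i)$ is positive. Put $\mu'=\mu-d\alpha_i\in W_n\circ\mu$. By (A3), $M(\mu')$ is a proper submodule of $M(\mu)$.

Since $d=\ell_{i+1}-\ell_i$, the weight $\lambda-\mu'$ is $\lambda-\mu$ with two coordinates interchanged. The injection $F_\lambda(M(\mu'))\to F_\lambda(M(\mu))$ is therefore bijective by dimension. Hence $F_\lambda$ kills $M(\mu)/M(\mu')$ and its quotient $L(\mu)$. This proves (ii).

We have also shown that $\mathcal M(\lambda,\mu)\cong\mathcal M(\lambda,\mu')$. The move $\mu\mapsto\mu'$ strictly lowers $\mu$ within a finite orbit, so repeating it leads to a weight satisfying (3.3.1). Thus $\mathcal M(\lambda,\mu)$ has a unique simple quotient in this case too. $\square$

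### 3.6. Proof of Corollary 3.3.2

For $\zeta\in\mathbb C^\ell$, put $I(\zeta)=H_\ell\otimes_{\mathbb C[y_1,\dots,y_\ell]}\mathbb C_\zeta$, and identify it with $\mathbb C[W_\ell]$ as a vector space. The $y_k$ have a common eigenvector in $S$. So $S$ is a quotient of some $I(\zeta)$, where $\zeta$ is a permutation of $b=(b_1,\dots,b_\ell)$.

For any $\zeta$, the relations (1.3.1) show that $1+(\zeta_k-\zeta_{k+1})s_k\in I(\zeta)$ is a common eigenvector with eigenvalue $s_k\zeta$. It is invertible in $\mathbb C[W_\ell]$ when $\zeta_k-\zeta_{k+1}\ne\pm1$, and then $I(s_k\zeta)\cong I(\zeta)$. The trace of a fixed element of $H_\ell$ on $I(\zeta)$ is a polynomial in $\zeta$, so this polynomial is symmetric.

By (A5), $S$ is therefore a composition factor of
$$I(b)=\mathcal M(\lambda,\lambda-\epsilon)\cong F_\lambda(M(\lambda-\epsilon)).$$
Apply $F_\lambda$ to a composition series of $M(\lambda-\epsilon)$. By (A1) its factors have the form $L(w\circ\lambda-\epsilon)$. By Theorem 3.3.1 their nonzero images are simple and come from weights satisfying (3.3.1). One of these images is $S$. $\square$

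**Remark 3.6.1.** The proof also covers the non-integral weights of [S1], namely those with $(\lambda+\rho,\alpha)\notin\mathbb Z_{<0}$ for all positive roots $\alpha$. Condition (3.3.1) is then imposed on all positive roots orthogonal to $\lambda+\rho$. Section 3.4 applies as written, and three textbook facts replace their integral versions.

- In Lemma 1.2.1, use the whole centre of $U(\mathfrak g)$ in place of $C$, and the fact that $W_n\circ\lambda$ meets $\lambda+Q^+$ only in $\lambda$ [H, §§1.10, 3.5].
- In Step 2, $\beta$ is a sum of positive roots $\alpha$ with $(\mu+\rho,\alpha)\in\mathbb Z$ [H, §5.1]. Each of them has $(\lambda+\rho,\alpha)\ge0$.
- In Step 3, $M(\mu-d\alpha)$ embeds in $M(\mu)$ for every positive root $\alpha$ with $d=(\mu+\rho,\alpha)\in\mathbb Z_{>0}$ [H, §4.6].

Every point of $\mathbb C^\ell$ can be rearranged into the vector $b$ of such a $\lambda$. The corollary then gives all finite-dimensional simple $H_\ell$-modules.

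## Appendix. Standard facts used above

For (A1)–(A3) see [H, Chapter 1 and §3.6]. The last two facts are classical finite-dimensional representation theory.

**(A1)** Objects of $\mathcal O$ have finite length and finite-dimensional weight spaces, and $\mathcal O$ is stable under tensoring with finite-dimensional weight modules. The singular vectors of $L(\mu)$ are the multiples of $v_\mu$. Every composition factor of $M(\mu)$ is some $L(\eta)$ with $\eta\in(\mu-Q^+)\cap(W_n\circ\mu)$.

**(A2)** For a finite-dimensional weight module $E$, the action map $U(\mathfrak n_-)\otimes(v_\mu\otimes E)\to M(\mu)\otimes E$ is bijective. Hence $t\mapsto v_\mu\otimes t$ induces $E_{\lambda-\mu}\cong H_0(\mathfrak n_-,M(\mu)\otimes E)_\lambda$.

**(A3)** If $d=(\mu+\rho,\alpha_i)\in\mathbb Z_{>0}$, then $e_{i+1,i}^{\,d}v_\mu$ generates a proper submodule of $M(\mu)$ isomorphic to $M(\mu-d\alpha_i)$.

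**(A4)** For $\nu\in P(V^{\otimes\ell})$, the simple module $E$ whose highest weight is the decreasing rearrangement of $\nu$ is a direct summand of $V^{\otimes\ell}$. We have $E_\nu\ne0$, and $(\eta,\eta)\le(\nu,\nu)$ for all $\eta\in P(E)$.

**(A5)** Two finite-dimensional modules over a $\mathbb C$-algebra with the same trace function have the same composition factors.
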